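\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\logit}{\operatorname{logit}}

\title{Exact covariate balance with measurement error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Matching, subclassification, regression adjustment and randomization inference all rest on a balancing score. When confounders are mismeasured, the recorded covariates no longer provide one, and exact substitutes have been available only in special cases, chiefly normal errors. This article determines when a substitute exists and constructs it. We first find the exact bias floor of nonnegative weighting. Under normal errors, we prove that exact balance is possible if and only if the logit of the propensity score is quadratic with small curvature. We then show that, under a logistic propensity score, adding suitably tilted simulated noise to the measurements restores ignorability exactly. The error distribution is arbitrary apart from two exponential moments, and no other propensity score has this property. Methods designed for accurate covariates therefore apply to the modified data, and they keep their convergence rates when the logistic slope is estimated. With two bounded replicates, the construction remains exact when the error distribution is unknown.
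\end{abstract}

\section{Introduction}

Observational studies estimate treatment effects by comparing subjects who are alike in their covariates. Rosenbaum and Rubin (1983) formalized this through the balancing score, a variable given which treatment is independent of the covariates. This one conditional independence justifies matching, subclassification, weighting and regression adjustment. It also underlies randomization tests and sensitivity analysis (Rosenbaum, 1984, 2002).

Covariate balancing methods pursue comparability directly, by choosing nonnegative weights without looking at the outcomes. Examples are entropy balancing (Hainmueller, 2012), the covariate balancing propensity score (Imai and Ratkovic, 2014) and stable weighting (Zubizarreta, 2015). All of them take the recorded covariates to be the true ones.

Wen and Yan (2024) showed that balancing mismeasured covariates leaves the true covariates imbalanced. They proposed corrected entropy balancing (CEB), which restores the balance of covariate means in large samples. McCaffrey et al.\ (2013) described unbiased weights by an integral equation, and Dong and Millimet (2020) estimated weights by deconvolution. Weights, however, do not supply a variable to condition on. Such a variable is known for a logistic propensity score with \emph{normal} errors, namely the sufficient statistic of Stefanski and Carroll (1987). Lockwood and McCaffrey (2016) gave conditions that a matching variable must satisfy and showed that in common models it must depend on treatment. They also found settings where one is obtained by selectively adding noise. The posterior mean of Nguyen and Stuart (2020) applies more widely, but in general it balances only the mean. To our knowledge, two questions remain open. Which propensity scores allow the true covariates to be balanced at all? Is there an exact balancing score when the error distribution is arbitrary, or unknown?

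We address both questions. First, we identify the limits of balancing. We find the smallest worst-case bias of nonnegative weighting and a criterion for the existence of a balancing score (Theorem~\ref{t:floor}). For normal errors we classify all propensity scores that can be balanced (Theorem~\ref{t:normal}). Second, we construct an exact balancing score for the logistic model and an essentially arbitrary error distribution (Theorem~\ref{t:main}). This is the main result. It turns a study with mismeasured confounders into an ordinary unconfounded study with the same subjects, treatments and outcomes. We extend it to general treatments (Theorem~\ref{t:general}) and give conditions under which it generates all valid balancing conditions (Theorem~\ref{t:complete}). We also cover an estimated slope (Theorem~\ref{t:est}) and an unknown error distribution (Theorem~\ref{t:rep}).

Several ingredients come from elsewhere. Adding treatment-specific noise is the idea of Lockwood and McCaffrey (2016). Our choice of noise uses the commutativity of convolution, as does the cross-relation method in signal processing (Xu et al., 1995). Placing one replicate in an exponential weight follows Huang and Wang (2001). Abadie and Imbens (2016) used Le Cam's third lemma to handle an estimated propensity score. The classification rests on the decomposition theorem of Cram\'er (1936).

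Section~\ref{s:not} sets up the problem. Section~\ref{s:impact} studies the limits that measurement error imposes, and Section~\ref{s:corr} develops the correction. Section~\ref{s:ex} works through examples. All proofs are in the Supplementary Material that follows the conclusion.

\section{Notation and Preliminary}\label{s:not}

Each of $n$ independent and identically distributed subjects has covariates $Z=(X,U)$, a treatment $T\in\{0,1\}$, potential outcomes $Y(0),Y(1)$ and outcome $Y=Y(T)$. We assume $\{Y(0),Y(1)\}\perp T\mid Z$ and $0<\pi(Z)<1$, where $\pi(Z)=P(T=1\mid Z)$. Write $g=\logit\pi$. ATT and ATC denote the average treatment effects on the treated and on the controls. The Euclidean norm is $|\cdot|$.

\subsection{Measurement error}

The vector $U$ is observed, but $X\in\R^p$ is not. We observe $Z^*=(X^*,U)$, where
\[
X^*=X+\eps,\qquad \eps\sim F,\qquad \eps\perp\{Z,T,Y(0),Y(1)\}.
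\]
The law $F$ is known, except in Section~\ref{s:rep}. Let $M(s)=E\exp(s^\top\eps)$. For a distribution $G$, its \emph{tilt} $G_s$ is the distribution proportional to $\exp(s^\top v)G(dv)$, when this measure is finite.

\subsection{Covariate balancing framework}

A weighting estimator of the ATT has the form
\begin{equation}\label{e:att}
\hat\tau=\bar Y^{trt}-\sum_{i:T_i=0}\hat w_iY_i,\qquad \hat w_i\ge0,\qquad\sum_{i:T_i=0}\hat w_i=1,
\end{equation}
where $\bar Y^{trt}$ is the treated mean. The weights may depend on all the pairs $(Z_j^*,T_j)$, on their population law and on external randomization, but not on outcomes. This covers entropy balancing with any basis, CEB and the usual matching estimators. Exchanging the groups gives estimators of the ATC.

We call functions $w_0,w_1\ge0$ \emph{exact weights} if
\begin{equation}\label{e:w}
E\{w_0(Z^*)\mid Z\}=e^{g(Z)},\qquad E\{w_1(Z^*)\mid Z\}=e^{-g(Z)}.
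\end{equation}
They reweight each group to the entire latent distribution of the other.

Let $V$ be external randomization, independent of everything else. We call $B=\beta(Z^*,T,V)$ an \emph{exact balancing score} if $T\perp Z\mid B$ and $0<P(T=1\mid B)<1$. Its odds are $\rho(B)=P(T=1\mid B)/P(T=0\mid B)$.

\begin{lemma}\label{l:basic}
If $B$ is an exact balancing score, then $\{Y(0),Y(1)\}\perp T\mid B$. Moreover, $w_0(z^*)=E\rho\{\beta(z^*,0,V)\}$ and $w_1(z^*)=E[1/\rho\{\beta(z^*,1,V)\}]$ are exact weights.
\end{lemma}

\subsection{Imbalance measure}

Let $P_t$ be the law of $Z$ given $T=t$. For $w\ge0$ with $E\{w(Z^*)\mid T=t\}=1$, let $P_t^w$ be the law of $Z$ in group $t$ after weighting by $w(Z^*)$. The \emph{irreducible imbalance} is
\[
\Delta_t=\inf_w\|P_t^w-P_{1-t}\|_{TV},\qquad t=0,1,
\]
where $\|P-Q\|_{TV}=\sup_A|P(A)-Q(A)|$. Without measurement error, $\Delta_0=\Delta_1=0$.

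\section{Impact of Measurement Error}\label{s:impact}

This section asks what the best possible correction can achieve. Section~\ref{s:floor} treats general errors, and Section~\ref{s:normal} gives an explicit answer for normal errors.

\subsection{Covariate imbalance and bias}\label{s:floor}

\begin{theorem}\label{t:floor}
(1). There is a function $h$ with values in $[0,1]$ such that, when $Y(0)=Y(1)=h(Z)$, every estimator \eqref{e:att} satisfies
\[
E(\hat\tau\mid\text{both groups are nonempty})\ge\Delta_0\quad\text{for every }n\ge2.
\]
Conversely, for each $\eta>0$ some estimator \eqref{e:att} has limiting absolute bias at most $\Delta_0+\eta$ for all outcomes in $[0,1]$. The same holds for the ATC, with $\Delta_1$ and the opposite sign.

(2). Let $0<\delta<1$. An exact balancing score with odds in $[\delta,1/\delta]$ exists if and only if exact weights with values in $[\delta,1/\delta]$ exist. The score can then be taken to be binary.
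\end{theorem}

In part (1) the treatment has no effect. Thus, when $\Delta_0>0$, a single outcome model makes all these methods report a spurious effect, however large the sample. Part (2) reduces matching under strict overlap to two linear equations. Neither part uses additivity of the error: both hold whenever $Z^*$ is independent of treatment and potential outcomes given $Z$.

\subsection{Propensity scores that can be balanced}\label{s:normal}

Consider the quadratic logistic model
\begin{equation}\label{e:quad}
g(Z)=a(U)+b(U)^\top X+\tfrac12X^\top Q(U)X,
\end{equation}
with $Q$ symmetric. Let $\lambda(U)$ be the spectral norm of $\Sigma^{1/2}Q(U)\Sigma^{1/2}$.

\begin{theorem}\label{t:normal}
Let $\eps\sim N(0,\Sigma)$ with $\Sigma$ positive definite, and let $X$ have a Lebesgue density given $U$.

(1). The following are equivalent: (a) an exact balancing score exists; (b) exact weights exist; (c) model \eqref{e:quad} holds with $\lambda(U)<1$ almost surely.

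(2). Unless \eqref{e:quad} holds with $\lambda(U)\le1$ almost surely, $\max(\Delta_0,\Delta_1)>0$.
\end{theorem}

No smoothness of $g$ is assumed, and the support of $X$ may be bounded. The construction showing that (c) implies (a) is an instance of the noise-adding device of Lockwood and McCaffrey (2016). The new content is that nothing else works. Suppose that the propensity score depends on $X$ through a probit or complementary log-log link, or that its logit has a cubic term. Then no nonnegative weighting is consistent for both the ATT and the ATC over all bounded outcomes, even if the propensity score is known.

\section{Exact Balancing with Measurement Error Correction}\label{s:corr}

Theorem~\ref{t:normal} singles out the logistic link. We therefore assume
\begin{equation}\label{e:logit}
g(Z)=a(U)+\theta^\top X,
\end{equation}
where the function $a$ is unrestricted and need not be known. Section~\ref{s:main} constructs the score, and the remaining subsections extend it.

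\subsection{Restoring ignorability: the tilted-noise score}\label{s:main}

For each subject, simulate an independent error $\xi$ and add it to the measurement:
\begin{equation}\label{e:S}
S=X^*+\xi,\qquad \xi\sim F_\theta\ \text{ if }T=1,\qquad \xi\sim F_{-\theta}\ \text{ if }T=0.
\end{equation}

\begin{theorem}\label{t:main}
(1). Assume \eqref{e:logit}, and let $M(\theta)$ and $M(-\theta)$ be finite. Then
\begin{equation}\label{e:main}
\logit P\{T=1\mid S,Z,Y(0),Y(1)\}=a(U)+\log\frac{M(-\theta)}{M(\theta)}+\theta^\top S.
\end{equation}
Hence $(S,U)$ is an exact balancing score, and $\{Y(0),Y(1)\}\perp T\mid S,U$.

(2). Assume \eqref{e:logit}. Suppose that $F$ has a log-concave density and that $X$ has an everywhere positive density given $U$. If $M(\theta)$ or $M(-\theta)$ is infinite, no exact balancing score exists.
\end{theorem}

In part (1), $F$ may be skewed, discrete or dependent across coordinates, and the law of $Z$ is arbitrary. The reason for the result is as follows. Confounding makes the law of $X$ among the treated a tilt of its law among the controls. The total noise $\eps+\xi$ has law $F*F_\theta$ among the treated and $F_{-\theta}*F$ among the controls, and these differ by the same tilt. The likelihood ratio therefore depends on $X$ and the noise only through their sum.

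Although $S$ is computed from $T$, the variables $(S,U,T,Y)$ have exactly the law of an unconfounded study with accurate covariates $(S,U)$. No subject is discarded, and marginal estimands such as average and quantile treatment effects are unchanged. The propensity score is again logistic with slope $\theta$. One may match, subclassify or regress on $(S,U)$, or balance any functions of it. CEB arises by averaging out the simulated noise, because
\[
E\{\exp(\theta^\top S)\mid X^*,T=0\}=\exp(\theta^\top X^*)/M(-\theta).
\]

By conditioning on $U$, the theorem also allows $\theta$ to depend on $U$. Together with Theorem~\ref{t:normal}, this characterizes the logistic model.

\begin{corollary}\label{c:iff}
Let $X$ have a Lebesgue density given $U$. An exact balancing score exists for every error distribution with an everywhere finite moment generating function if and only if $g(Z)=a(U)+\theta(U)^\top X$.
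\end{corollary}

Conditioning also gives finite-sample inference.

\begin{corollary}\label{c:test}
Under the conditions of Theorem~\ref{t:main}(1), let $U$ be discrete and $Y(0)=Y(1)$. Condition on all $(S_i,U_i,Y_i)$ and on the number treated at each level of $U$. Then each admissible assignment $(t_1,\dots,t_n)$ has probability proportional to $\exp(\theta^\top\sum_it_iS_i)$.
\end{corollary}

Any statistic therefore yields an exact conditional $p$-value, as in Rosenbaum (1984). If $\theta$ is unknown, one regenerates $S$ for each candidate value and maximizes the $p$-value. The maximum can be restricted to a confidence set by the method of Berger and Boos (1994).

Sensitivity analysis carries over as well. Suppose that hidden confounding adds a term to the log odds of treatment given $\{Z,Y(0),Y(1)\}$. By Bayes' rule, the same term is added to \eqref{e:main}. The model of Rosenbaum (2002) thus holds for $(S,U)$ with the same sensitivity parameter.

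\subsection{General treatments and less noise}

Now let $T$ take values in a Borel set $\mathcal T\subset\R^k$, with potential outcomes independent of $T$ given $Z$, and suppose that
\begin{equation}\label{e:glm}
P(T\in dt\mid Z)\propto\exp(\theta_t^\top X)\,\nu(dt\mid U).
\end{equation}
This includes multinomial logistic regression and canonical generalized linear models.

\begin{theorem}\label{t:general}
Under \eqref{e:glm}, there are distributions $G^{(t)}$, depending only on $F$ and the slopes, with the following property. If $S=X^*+\xi$ and $\xi\sim G^{(T)}$, then given $(S,U)$ the treatment is independent of $X$ and the potential outcomes. This holds in each of two cases.

(1). $\mathcal T$ is finite and $M(\theta_t-\theta_r)<\infty$ for all $t,r$. Here $G^{(t)}$ is the convolution of the laws $F_{\theta_t-\theta_r}$ over $r\ne t$.

(2). $F$ is infinitely divisible with L\'evy measure $\Pi$, the slopes have finite diameter $d$, and $Ee^{d|\eps|}<\infty$. Here $G^{(t)}$ is infinitely divisible, with no normal component and with L\'evy measure $\{\sup_r e^{(\theta_t-\theta_r)^\top v}-1\}\Pi(dv)$.
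\end{theorem}

Case (2) covers bounded continuous doses. For a binary treatment it adds noise whose variance vanishes as $\theta\to0$. For normal errors it adds only the shift $T\Sigma\theta$, which recovers the statistic of Stefanski and Carroll (1987). From here on, $T$ is binary and \eqref{e:logit} holds.

\subsection{Completeness of the balancing conditions}

Adding noise might seem to discard information. The valid balancing conditions form the space
\[
\mathcal N=\{A(Z^*,T):\ EA^2<\infty,\ E(A\mid Z)=0\}.
\]
Put $e=P(T=1\mid S,U)$, with $S$ as in \eqref{e:S}. The ordinary balancing conditions for $(S,U)$, averaged over $\xi$, form the space
\[
\mathcal S=\big\{E[(T-e)h(S,U)\mid Z^*,T]:\ h\text{ bounded}\big\}.
\]
Call $F$ \emph{$c$-complete} if $Ee^{c|\eps|}<\infty$ and zero is the only continuous $\Phi(y)=O(e^{c|y|})$ with $E\Phi(y+\eps)=0$ for all $y$. Normal laws are $c$-complete for every $c$, by uniqueness of Laplace transforms. Products of Laplace or exponential laws with scales below $1/c$ are $c$-complete, because a differential operator inverts the convolution.

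\begin{theorem}\label{t:complete}
Suppose that $X$ has a positive density given $U$ whose logarithm is $L$-Lipschitz in $x$, and that $F$ is $(L+3|\theta|)$-complete. Then $\mathcal S$ is a dense subspace of $\mathcal N$ in mean square.
\end{theorem}

When $a$ is parametric, the efficient score for the logistic coefficients based on $(Z^*,T)$ lies in $\mathcal N$ (Tsiatis and Ma, 2004). Under the conditions above, it is a limit of ordinary balancing conditions for $(S,U)$, averaged over the simulated noise.

\subsection{Estimated slope}

In practice $\theta$ is replaced by an estimator $\hat\theta$. Root-$n$ estimators for linear $a$ are given by Huang and Wang (2001) and Wen and Yan (2024). Let $\mathcal D_n=\{(S_i,U_i,T_i,Y_i)\}_{i\le n}$ be generated with $\theta$, and let $\hat{\mathcal D}_n$ be generated with $\hat\theta$. If $M(\hat\theta)$ or $M(-\hat\theta)$ is infinite, replace $\hat\theta$ by zero. Put $\ell=(2T-1)\{\xi-E(\xi\mid T)\}$.

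\begin{theorem}\label{t:est}
Let $M$ be finite near $\theta$ and $-\theta$. Let $\hat\theta$ be any function of the observed data with $\sqrt n(\hat\theta-\theta)=O_p(1)$.

(1). For any measurable sets $C_n$, if $P(\mathcal D_n\in C_n)\to0$ then $P(\hat{\mathcal D}_n\in C_n)\to0$.

(2). Suppose that, for a statistic $t_n$,
\[
\sqrt n\{t_n(\mathcal D_n)-\tau\}=n^{-1/2}\sum_i\psi_i+o_p(1),\qquad
\sqrt n(\hat\theta-\theta)=n^{-1/2}\sum_i\chi_i+o_p(1),
\]
where $\psi=\psi(S,U,T,Y)$ and $\chi=\chi(Z^*,T,Y)$ have mean zero and finite variance. Then
\[
\sqrt n\{t_n(\hat{\mathcal D}_n)-\tau\}\xrightarrow{d}N\{0,\operatorname{Var}(\psi+\Gamma^\top\chi)\},\qquad\Gamma=E(\psi\ell).
\]
\end{theorem}

By part (1), every estimator keeps the convergence rate in probability that it has on the ordinary study $\mathcal D_n$. Part (2) gives the variance correction. No sample splitting is needed, and $t_n$ need not be a smooth function of the data.

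\subsection{Replicated measurements: an unknown error distribution}\label{s:rep}

Suppose that each subject has two measurements $X_j^*=X+\eps_j$, $j=1,2$. The errors are independent draws from an unknown $F$, independent of everything else. Assume $|X_j^*|\le\bar x$ for a known $\bar x$, and fix a constant $c_0>2\bar x|\theta|+1$. Write $D=X_1^*-X_2^*$. Divide $3n$ subjects into an analysis group and two donor pools, each of size $n$, and proceed as follows.
\begin{enumerate}
\item In pool 1, keep each $D$ independently with probability $\exp(\theta^\top X_1^*-c_0)$.
\item In pool 0, keep each $D$ independently with probability $\exp(-\theta^\top D-c_0)$.
\item Let $N$ be the smaller of the two numbers kept. For analysis subject $i\le N$, let $S_i$ be $X_{i1}^*$ plus the $i$th difference kept in pool $T_i$.
\end{enumerate}

\begin{theorem}\label{t:rep}
Given $N$, the first $N$ analysis subjects are independent and identically distributed. Their variables $\{Z,T,Y(0),Y(1)\}$ have the original law, and
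\[
\logit P\{T=1\mid S,Z,Y(0),Y(1)\}=a(U)+\log M(-\theta)+\theta^\top S.
\]
Moreover, $N/n$ converges in probability to a positive constant. Theorem~\ref{t:est}(1) remains true if steps 1 and 2 use a root-$n$ consistent $\hat\theta$, with the probabilities truncated to $[e^{-2c_0},e^{-1}]$.
\end{theorem}

The procedure never estimates $F$ and does not assume that it is symmetric. In particular, the test in Corollary~\ref{c:test} is valid in finite samples when the error distribution, the covariate distribution and the outcome model are all unknown.

\section{Examples}\label{s:ex}

We illustrate the theory with four error distributions. The calculations are exact, and we report no simulations.

\subsection{Skewed and bounded errors}

Let $p=1$, let $\eps$ be exponential with rate $\mu$, and let $0<\theta<\mu$. Leave the controls unchanged. For each treated subject, with probability $\theta/\mu$, add an independent exponential variable with rate $\mu-\theta$. Comparing moment generating functions shows that the total noise of the treated is exponential with rate $\mu-\theta$. This is the tilt $F_\theta$, so Lemma~\ref{l:tilt} below shows that $(S,U)$ is an exact balancing score.

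For bounded errors, such as the uniform and Beta errors simulated by Wen and Yan (2024), Theorem~\ref{t:main} applies for every $\theta$. The noise is drawn by rejection sampling from $F$.

\subsection{Laplace errors}

Let $p=1$, omit $U$, and let $\eps$ be Laplace with scale $\sigma$. Suppose that $g$ is bounded and twice continuously differentiable, with $\sup\{|g''|+(g')^2\}<\sigma^{-2}$. The operator $1-\sigma^2d^2/dx^2$ inverts the convolution, so
\[
w_0=e^{g}[1-\sigma^2\{(g')^2+g''\}],\qquad w_1=e^{-g}[1-\sigma^2\{(g')^2-g''\}]
\]
are exact weights. They are bounded away from zero and infinity, and Theorem~\ref{t:floor}(2) gives an exact score. In contrast to the normal case, an infinite-dimensional class of propensity scores can be balanced.

\subsection{Heavy-tailed errors}

Let $\eps$ have independent Student $t$ coordinates, with joint density $f$. There are constants $c,q>0$ such that $f(v-x)\ge c(1+|x-x'|)^{-q}f(v-x')$. Every function $k(x,u)=Ew(x+\eps,u)$ with $w\ge0$ therefore satisfies
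\[
k(x,u)\ge c(1+|x-x'|)^{-q}k(x',u).
\]
This inequality passes to almost-everywhere limits, and $e^{\theta^\top x}$ violates it when $\theta\ne0$. Hence $\Delta_0>0$ under \eqref{e:logit} whenever $\theta\neq0$ and $X$ has an everywhere positive density given $U$. In the heavy-tailed design of Wen and Yan (2024), no estimator \eqref{e:att} based on one measurement is consistent for all bounded outcomes.

\section{Conclusion}

Under a logistic propensity score, measurement error does not prevent exact adjustment for confounding. Tilted noise converts the data into an ordinary unconfounded study, and replicates can stand in for knowledge of the error distribution. The logistic model is the only one for which such a conversion exists for all light-tailed errors.

The conversion has a cost in precision. The score $S$ is noisier than $X$, and the donor scheme may keep only a small fraction of subjects. Effects conditional on $S$ also differ from effects conditional on $X$. We have not determined which balancing score is best for a given estimator. Joint scores for time-varying treatments are another open problem.

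\section*{Supplementary Material}

\subsection*{Proof of Lemma~\ref{l:basic}}

Given $Z$, the potential outcomes are independent of $(T,\eps,V)$, and hence of $(T,B)$. Therefore
\[
P\{T=1\mid B,Z,Y(0),Y(1)\}=P(T=1\mid B,Z)=P(T=1\mid B).
\]
For any $h\ge0$,
\[
E[\{1-\pi(Z)\}h(Z)E\{w_0(Z^*)\mid Z\}]=E\{(1-T)\rho(B)h(Z)\}=E\{Th(Z)\}=E\{\pi(Z)h(Z)\}.
\]
This is the first equation in \eqref{e:w}. The second is symmetric. \qed

\subsection*{Proof of Theorem~\ref{t:floor}}

(1). The densities $dP_0^w/dP_0=E\{w(Z^*)\mid Z\}$ form a convex set $\mathcal K\subset L^1(P_0)$. Its distance from $r=dP_1/dP_0$ is $2\Delta_0$. If $\Delta_0=0$, take $h=0$. Otherwise, the Hahn--Banach theorem separates $\mathcal K$ from the open ball of radius $2\Delta_0$ around $r$. This gives $\tilde h$ with $\|\tilde h\|_\infty=1$ and
\[
\int\tilde hr\,dP_0\ge2\Delta_0+\sup_{k\in\mathcal K}\int\tilde hk\,dP_0.
\]
Put $h=(1+\tilde h)/2$ and $h_0(Z^*)=E\{h(Z)\mid Z^*,T=0\}$. All the densities integrate to one, so
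\[
E\{h(Z)\mid T=1\}\ge\Delta_0+\sup_wE\{w(Z^*)h_0(Z^*)\mid T=0\}=\Delta_0+\operatorname{ess\,sup}h_0.
\]
Given all $(Z_j^*,T_j)$ and the randomization, the weighted control mean has expectation $\sum_i\hat w_ih_0(Z_i^*)\le\operatorname{ess\,sup}h_0$. Given the treatments, $\bar Y^{trt}$ has expectation $E\{h(Z)\mid T=1\}$. This proves the lower bound.

For the converse, choose $w$ with $\|P_0^w-P_1\|_{TV}\le\Delta_0+\eta$, and take $\hat w_i\propto w(Z_i^*)$. By the law of large numbers, the limiting bias is $\int E\{Y(0)\mid Z\}\,d(P_1-P_0^w)$. Its absolute value is at most $\Delta_0+\eta$. The ATC is symmetric.

(2). Necessity follows from Lemma~\ref{l:basic}. For sufficiency, draw $B\in\{0,1\}$ with
\[
P(B=1\mid Z^*,T=1)=\frac{1-\delta w_1(Z^*)}{1-\delta^2},\qquad
P(B=1\mid Z^*,T=0)=\frac{\delta\{w_0(Z^*)-\delta\}}{1-\delta^2}.
\]
Both numbers lie in $[0,1]$. By \eqref{e:w},
\begin{align*}
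P(B=1,T=1\mid Z)&=\frac{\pi-\delta(1-\pi)}{1-\delta^2}=\delta^{-1}P(B=1,T=0\mid Z),\\
P(B=0,T=0\mid Z)&=\frac{(1-\pi)-\delta\pi}{1-\delta^2}=\delta^{-1}P(B=0,T=1\mid Z).
\end{align*}
The odds of treatment given $(B,Z)$ are thus $1/\delta$ when $B=1$ and $\delta$ when $B=0$. \qed

\subsection*{Proof of Theorem~\ref{t:normal}}

Cram\'er's theorem states that if a sum of two independent random variables is normal, then each is normal or constant. Applied to linear combinations, it holds for random vectors too.

After a linear change of variables, $\Sigma=I$. Let $\phi$ be the standard normal density. For fixed $u$ and $w\ge0$,
\begin{equation}\label{e:lap}
e^{|x|^2/2}Ew(x+\eps,u)=\int e^{x^\top v}w(v,u)\phi(v)\,dv,
\end{equation}
which is the Laplace transform of a nonnegative measure.

\emph{Step 1: rigidity.} Let $H\subset\R^p$ have positive Lebesgue measure. Suppose that the Laplace transforms $L_0,L_1$ of nonnegative measures $m_0,m_1$ satisfy
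\begin{equation}\label{e:LL}
L_0(x)=e^{g(x,u)+|x|^2/2},\qquad L_1(x)=e^{-g(x,u)+|x|^2/2},\qquad x\in H.
\end{equation}
Let $\Omega$ be the interior of the convex hull of $H$. It contains almost all of $H$, since the boundary of a convex set is null. Both transforms are finite and real analytic on $\Omega$. The identity $L_0L_1=e^{|x|^2}$ holds on a subset of positive measure, and hence on all of $\Omega$.

Tilt $m_0$ and $m_1$ by some $x_0\in\Omega$ and normalize them. Their convolution has moment generating function $\exp(2x_0^\top s+|s|^2)$ near zero, so it is $N(2x_0,2I)$. By Cram\'er's theorem both factors are normal, with covariances $C_0+C_1=2I$. Thus $g(\cdot,u)$ is quadratic on $H$, with Hessian $Q=C_0-I=I-C_1$. Its eigenvalues lie in $[-1,1]$. If $m_0$ and $m_1$ have densities, then $C_0$ and $C_1$ are nonsingular, and the eigenvalues lie in $(-1,1)$.

\emph{Step 2: part (1).} Lemma~\ref{l:basic} shows that (a) implies (b). Under (b), equations \eqref{e:w} and \eqref{e:lap} give \eqref{e:LL} for almost every $u$. Here $H$ has full conditional probability and the measures have densities, so Step 1 gives (c). The coefficients are measurable in $u$, because they solve a weighted least-squares problem given $U=u$.

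Now assume (c). Write $Q=Q_+-Q_-$ for the positive and negative parts, and put $J_0=I-Q_+$ and $J_1=I-Q_-$. Their eigenvalues lie in $(0,1]$, and $J_1-J_0=Q$. With $V\sim N(0,I)$, define
\[
S'=J_TX^*+Tb+(J_T-J_T^2)^{1/2}V.
\]
Given $Z$ and $T=t$, $S'$ is $N(J_tX+tb,J_t)$. Its log density at $s$ is $(s-tb)^\top X-X^\top J_tX/2$ plus a function of $(s,t,U)$. The log likelihood ratio of $T=1$ to $T=0$ is therefore $-b^\top X-X^\top QX/2$ plus a finite function of $(S',U)$. Adding $g(Z)$ cancels the terms in $X$. So $(S',U)$ is an exact balancing score.

\emph{Step 3: part (2).} Suppose that $\Delta_0=\Delta_1=0$. Then $e^g$ and $e^{-g}$ are $L^1$ limits of functions $E\{w(Z^*)\mid Z\}$ with $w\ge0$, and along subsequences they are almost sure limits. Fix $u$ outside a null set. By \eqref{e:lap}, each right-hand side of \eqref{e:LL} is the pointwise limit of Laplace transforms $L^{(j)}$ on a set $H$ of full conditional probability.

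Every compact subset of $\Omega$ lies in the convex hull of finitely many points of $H$. By convexity, the $L^{(j)}$ are eventually uniformly bounded on it. After tilting by $x_0\in\Omega$, the underlying measures have bounded mass and bounded exponential moments. A subsequence therefore converges weakly.

For $x\in\Omega$, the point $x_0+(1+\eta)(x-x_0)$ is in $\Omega$ for some $\eta>0$. This makes $e^{(x-x_0)^\top v}$ uniformly integrable. Hence $L^{(j)}$ converges on $\Omega$, along the subsequence, to the Laplace transform of a nonnegative measure. Step 1 applied to $H\cap\Omega$ gives \eqref{e:quad} with $\lambda\le1$. \qed

\subsection*{Proof of Theorem~\ref{t:main} and its corollaries}

We use the identities $(G*G')_s=G_s*G'_s$ and $(G_s)_{s'}=G_{s+s'}$, and the following lemma.

\begin{lemma}\label{l:tilt}
Assume \eqref{e:glm}. Suppose that, given $Z$, $T$ and the potential outcomes, $S-X$ has law $k^{(T)}$, where $k^{(t)}(dv)=c_te^{\theta_t^\top v}k(dv)$ for a fixed distribution $k$. Then, given $S$, $Z$ and the potential outcomes, the law of $T$ is proportional to $c_te^{\theta_t^\top S}\nu(dt\mid U)$.
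\end{lemma}

\begin{proof}
Given $Z$ and the potential outcomes, the joint law of $(T,S-X)$ is proportional to
\[
c_t\exp\{\theta_t^\top(X+v)\}\,\nu(dt\mid U)\,k(dv).
\]
Condition on $v=S-X$.
\end{proof}

(1). Model \eqref{e:logit} is \eqref{e:glm} with slopes $0$ and $\theta$. For \eqref{e:S} we have $k^{(0)}=F*F_{-\theta}$ and $k^{(1)}=F*F_\theta$. Tilting $k^{(0)}$ by $\theta$ gives $F_\theta*F=k^{(1)}$, and $\int e^{\theta^\top v}k^{(0)}(dv)=M(\theta)/M(-\theta)$. Thus
\begin{equation}\label{e:k}
k^{(1)}(dv)=\kappa e^{\theta^\top v}k^{(0)}(dv),\qquad\kappa=M(-\theta)/M(\theta),
\end{equation}
and Lemma~\ref{l:tilt} gives \eqref{e:main}.

(2). By symmetry, suppose that $M(\theta)=\infty$. Take the density $f$ to be upper semicontinuous, and put $q(v)=f(v)e^{\theta^\top v}$. This function is log-concave and not integrable. It has an unbounded superlevel set at some positive level, since otherwise it would decay exponentially. By Rockafellar (1970, Theorem 8.7), all nonempty superlevel sets have the same recession cone. So $q$ is nondecreasing along some direction $d\ne0$ from every starting point.

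A log-concave density is bounded and vanishes at infinity. It follows that $\theta^\top d>0$, and then that $q(v-sd)\downarrow0$ as $s\to\infty$ for every $v$.

If an exact balancing score existed, Lemma~\ref{l:basic} would give $w_0\ge0$ with
\[
e^{a(u)}=\int w_0(v,u)e^{-\theta^\top v}q(v-x)\,dv
\]
for some $u$ and Lebesgue-almost every $x$. By Fubini's theorem this holds along a sequence $x=x_0+s_jd$ with $s_j\uparrow\infty$. The integrand then decreases to zero, which contradicts dominated convergence. \qed

For Corollary~\ref{c:iff}, sufficiency is part (1) applied given $U$. For necessity, apply Theorem~\ref{t:normal} with $\Sigma=jI$, $j=1,2,\dots$, which forces $Q(U)=0$.

For Corollary~\ref{c:test}, equation \eqref{e:main} shows that the $T_i$ are conditionally independent logistic variables. Fixing the number treated at each level of $U$ removes the intercepts. \qed

\subsection*{Proof of Theorem~\ref{t:general}}

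Subtracting one slope from all the slopes does not change \eqref{e:glm}, so assume $\theta_{t_0}=0$ for some $t_0$. By Lemma~\ref{l:tilt}, it suffices to find $k$ with $F*G^{(t)}=k_{\theta_t}$ for every $t$.

(1). The law $F*G^{(t)}$ is the convolution of the $F_{\theta_t-\theta_r}$ over all $r$, including $r=t$. It is the tilt by $\theta_t$ of the convolution $k$ of the $F_{-\theta_r}$.

(2). We use two standard facts on infinitely divisible laws (Sato, 1999, Section 25). The moments $Ee^{d|\eps|}$ and $Ee^{s^\top\eps}$ are finite exactly when the corresponding functions are integrable against the L\'evy measure on $\{|v|>1\}$. Tilting by $s$ preserves infinite divisibility and the normal covariance, and multiplies the L\'evy measure by $e^{s^\top v}$.

Put $m(v)=\sup_re^{-\theta_r^\top v}$, so that $1\le e^{\theta_t^\top v}m(v)\le e^{d|v|}$ for every $t$. Let $k$ be infinitely divisible, with the normal covariance of $F$ and L\'evy measure $m\Pi$. Then $k_{\theta_t}$ exists and has L\'evy measure $e^{\theta_t^\top v}m\Pi\ge\Pi$. Subtracting the L\'evy--Khintchine triplet of $F$ from that of $k_{\theta_t}$ leaves a valid triplet, which defines $G^{(t)}$. \qed

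\subsection*{Proof of Theorem~\ref{t:complete}}

The inclusion $\mathcal S\subset\mathcal N$ follows from $E(T\mid S,Z)=e$. Let $A\in\mathcal N$ be orthogonal to $\mathcal S$. We show that $A=0$. Taking $h(s,u)=h_1(s)h_2(u)$, with $h_1$ in a countable measure-determining class, shows that the orthogonality holds given $U=u$ for almost every $u$. Fix such a $u$, suppress it, and write $A_t=A(\cdot,t)$ and $c=L+3|\theta|$.

Let $p_t$ be the subprobability density of $X^*$ on $\{T=t\}$. Both $\log\pi$ and $\log(1-\pi)$ are $|\theta|$-Lipschitz, so $p_t(v+y)\le e^{(L+|\theta|)|y|}p_t(v)$. Translation by $y$ is therefore strongly continuous on $L^2(p_t)$, with norm at most $e^{(L+|\theta|)|y|/2}$. Define
\[
\Phi_t(y)=\int A_t(v+y)A_t(v)p_t(v)\,dv,\qquad\Phi(y)=\Phi_0(y)+e^{\theta^\top y}\Phi_1(y).
\]
Then $\Phi$ is continuous, $\Phi(y)=O(e^{c|y|/2})$, and $\Phi(0)=E(A^2\mid U=u)$.

Put $m_0=(A_0p_0)*F_{-\theta}$, $m_1=(A_1p_1)*F_\theta$ and $\bar A_t(x)=EA_t(x+\eps)$. Orthogonality to $\mathcal S$ says that $(1-e)m_1=em_0$, and membership of $\mathcal N$ says that $(1-\pi)\bar A_0+\pi\bar A_1=0$. That is, almost everywhere,
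\[
m_1(s)=\kappa e^{a+\theta^\top s}m_0(s),\qquad\bar A_0(x)+e^{a+\theta^\top x}\bar A_1(x)=0.
\]
Multiply the second identity at $x=s+y$ by $m_0(s)$ and integrate over $s$. The first identity and \eqref{e:k} give
\begin{align*}
0&=\int m_0(s)\bar A_0(s+y)\,ds+\kappa^{-1}e^{\theta^\top y}\int m_1(s)\bar A_1(s+y)\,ds\\
&=\int\Phi_0(y+v)\,k^{(0)}(dv)+\kappa^{-1}e^{\theta^\top y}\int\Phi_1(y+v)\,k^{(1)}(dv)
=\int\Phi(y+v)\,k^{(0)}(dv).
\end{align*}
Fubini's theorem applies because the translation bound also holds for $|A_t|$, and $Ee^{c|\eps|}<\infty$.

Recall that $k^{(0)}=F*F_{-\theta}$. The function $\Psi(y)=\int\Phi(y+v)F_{-\theta}(dv)$ is continuous and $O(e^{c|y|/2})$, and $E\Psi(y+\eps)=0$ for all $y$. Completeness gives $\Psi=0$. This says that $\tilde\Phi(y)=e^{-\theta^\top y}\Phi(y)$, which is $O(e^{c|y|})$, satisfies $E\tilde\Phi(y+\eps)=0$ for all $y$. Completeness now gives $\Phi=0$, and so $E(A^2\mid U=u)=0$. \qed

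\subsection*{Proof of Theorem~\ref{t:est}}

Let $\mathbb Q_n$ and $\hat{\mathbb Q}_n$ be the joint laws of the observed data and $(\xi_1,\dots,\xi_n)$ when the noise is generated with $\theta$ and with $\hat\theta$. The observed data have the same law under both. With $K=\log M$ and $\sigma_i=2T_i-1$,
\[
\Lambda_n=\frac{d\hat{\mathbb Q}_n}{d\mathbb Q_n}=\prod_i\exp\{\sigma_i(\hat\theta-\theta)^\top\xi_i-K(\sigma_i\hat\theta)+K(\sigma_i\theta)\}.
\]

(1). The function $K$ is smooth near $\pm\theta$. For $\hat\theta$ close to $\theta$,
\[
E_{\mathbb Q_n}(\Lambda_n^2\mid\text{observed data})=\prod_i\frac{M\{\sigma_i(2\hat\theta-\theta)\}M(\sigma_i\theta)}{M(\sigma_i\hat\theta)^2}\le\exp(Cn|\hat\theta-\theta|^2).
\]
By the Cauchy--Schwarz inequality, for any event $\mathcal E$, fixed $r$ and large $n$,
\begin{equation}\label{e:contig}
\hat{\mathbb Q}_n(\mathcal E)\le P(\sqrt n|\hat\theta-\theta|>r)+e^{Cr^2/2}\,\mathbb Q_n(\mathcal E)^{1/2}.
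\end{equation}
Letting $n\to\infty$ and then $r\to\infty$ shows that $\hat{\mathbb Q}_n$ is contiguous to $\mathbb Q_n$.

(2). Put $A_n=\sqrt n(t_n-\tau)$, $H_n=\sqrt n(\hat\theta-\theta)$, $W_n=n^{-1/2}\sum_i\ell_i$ and $J=E(\ell\ell^\top)$. A Taylor expansion of $K$ gives, under $\mathbb Q_n$,
\[
\log\Lambda_n=H_n^\top W_n-\tfrac12H_n^\top JH_n+o_p(1).
\]
Also $(A_n,H_n,W_n)$ converges to a centered normal vector $(A,H,W)$ with the covariance of $(\psi,\chi,\ell)$. Since $\ell$ has mean zero given the observed data, $W$ is independent of $H$.

By contiguity and Le Cam's third lemma (van der Vaart, 1998, Theorem 6.6), the limit law of $A_n$ under $\hat{\mathbb Q}_n$ is the law of $A$ reweighted by $\exp(H^\top W-H^\top JH/2)$. Given $H$, this weight has mean one and shifts the mean of the normal variable $A$ by $\operatorname{Cov}(A,W)H=\Gamma^\top H$. The limit is therefore the law of $A+\Gamma^\top H$. \qed

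\subsection*{Proof of Theorem~\ref{t:rep}}

Let $\tilde F$ be the law of $-\eps$. Given which donors are kept, the kept differences are independent of one another and of the analysis group.

In pool 1, the acceptance probability is proportional to $e^{\theta^\top X}e^{\theta^\top\eps_1}$. A donor's $X$ is independent of its errors, so a kept difference has law $F_\theta*\tilde F$. In pool 0, a kept difference has law $(F*\tilde F)_{-\theta}=F_{-\theta}*\tilde F_{-\theta}$. The total noise of an analysis subject thus has law
\[
k^{(1)}=F*F_\theta*\tilde F\qquad\text{or}\qquad k^{(0)}=F*F_{-\theta}*\tilde F_{-\theta}.
\]
Tilting $k^{(0)}$ by $\theta$ gives $k^{(1)}$, and $\int e^{\theta^\top v}k^{(0)}(dv)=1/M(-\theta)$. Lemma~\ref{l:tilt} gives the stated logit. These laws do not depend on which donors were kept, so the conclusion holds given $N$.

The acceptance probabilities lie in $[e^{-2c_0},e^{-1}]$, and the law of large numbers gives the limit of $N/n$. They are also Lipschitz in $\theta$, uniformly over donors. Given the observed data, the $\chi^2$ divergence between a donor's acceptance indicators under $\hat\theta$ and under $\theta$ is therefore at most $C|\hat\theta-\theta|^2$. The conditional second moment of the joint likelihood ratio is at most $\exp(2Cn|\hat\theta-\theta|^2)$, and the argument for \eqref{e:contig} applies. \qed

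\begin{thebibliography}{99}\small
\bibitem{AI} Abadie, A. and G. W. Imbens (2016): ``Matching on the estimated propensity score,'' \emph{Econometrica}, 84, 781--807.
\bibitem{BB} Berger, R. L. and D. D. Boos (1994): ``P values maximized over a confidence set for the nuisance parameter,'' \emph{Journal of the American Statistical Association}, 89, 1012--1016.
\bibitem{Cr} Cram\'er, H. (1936): ``\"Uber eine Eigenschaft der normalen Verteilungsfunktion,'' \emph{Mathematische Zeitschrift}, 41, 405--414.
\bibitem{DM} Dong, H. and D. L. Millimet (2020): ``Propensity score weighting with mismeasured covariates: An application to two financial literacy interventions,'' Working paper, Southern Methodist University.
\bibitem{Ha} Hainmueller, J. (2012): ``Entropy balancing for causal effects: A multivariate reweighting method to produce balanced samples in observational studies,'' \emph{Political Analysis}, 20, 25--46.
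\bibitem{HW} Huang, Y. and C. Y. Wang (2001): ``Consistent functional methods for logistic regression with errors in covariates,'' \emph{Journal of the American Statistical Association}, 96, 1469--1482.
\bibitem{IR} Imai, K. and M. Ratkovic (2014): ``Covariate balancing propensity score,'' \emph{Journal of the Royal Statistical Society: Series B}, 76, 243--263.
\bibitem{LM} Lockwood, J. R. and D. F. McCaffrey (2016): ``Matching and weighting with functions of error-prone covariates for causal inference,'' \emph{Journal of the American Statistical Association}, 111, 1831--1839.
\bibitem{MLS} McCaffrey, D. F., J. R. Lockwood, and C. M. Setodji (2013): ``Inverse probability weighting with error-prone covariates,'' \emph{Biometrika}, 100, 671--680.
\bibitem{NS} Nguyen, T. Q. and E. A. Stuart (2020): ``Propensity score analysis with latent covariates: Measurement error bias correction using the covariate's posterior mean, aka the inclusive factor score,'' \emph{Journal of Educational and Behavioral Statistics}, 45, 598--636.
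\bibitem{Ro} Rockafellar, R. T. (1970): \emph{Convex Analysis}, Princeton University Press.
\bibitem{R84} Rosenbaum, P. R. (1984): ``Conditional permutation tests and the propensity score in observational studies,'' \emph{Journal of the American Statistical Association}, 79, 565--574.
\bibitem{R02} Rosenbaum, P. R. (2002): \emph{Observational Studies}, second ed., Springer.
\bibitem{RR} Rosenbaum, P. R. and D. B. Rubin (1983): ``The central role of the propensity score in observational studies for causal effects,'' \emph{Biometrika}, 70, 41--55.
\bibitem{Sa} Sato, K. (1999): \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press.
\bibitem{SC} Stefanski, L. A. and R. J. Carroll (1987): ``Conditional scores and optimal scores for generalized linear measurement-error models,'' \emph{Biometrika}, 74, 703--716.
\bibitem{TM} Tsiatis, A. A. and Y. Ma (2004): ``Locally efficient semiparametric estimators for functional measurement error models,'' \emph{Biometrika}, 91, 835--848.
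\bibitem{vdV} van der Vaart, A. W. (1998): \emph{Asymptotic Statistics}, Cambridge University Press.
\bibitem{WY} Wen, X. and Y. Yan (2024): ``Covariate balancing with measurement error,'' arXiv:2406.09163.
\bibitem{Xu} Xu, G., H. Liu, L. Tong, and T. Kailath (1995): ``A least-squares approach to blind channel identification,'' \emph{IEEE Transactions on Signal Processing}, 43, 2982--2993.
\bibitem{Zu} Zubizarreta, J. R. (2015): ``Stable weights that balance covariates for estimation with incomplete outcome data,'' \emph{Journal of the American Statistical Association}, 110, 910--922.
\end{thebibliography}

\end{document}
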